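\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Cy}[theorem]{Corollary}
\newtheorem{Step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Rk}[theorem]{Remark}
\newtheorem{Ex}[theorem]{Example}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Invariant subspaces of indefinite Hardy spaces]
{Invariant subspaces of indefinite Hardy spaces on finite bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Beurling type theorem for every invariant subspace of full rank in an indefinite Hardy space on a finite bordered Riemann surface. No assumption is made on degeneracy, on the negative index or on analytic continuation. The subspace is generated by a bundle mapping of class weak $H^1$ which is isometric on the boundary, and weak $H^1$ cannot be replaced by $H^1$. We determine the flat unitary bundles which occur and give an exact criterion in lower rank. The main tool is an indefinite version of the Wiener--Masani factorization theorem. We also describe all invariant subspaces which have a reproducing kernel, and so extend a theorem of Alpay, Pinhas and Vinnikov from Pontryagin spaces to Krein spaces.
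\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we remove the hypotheses from the Beurling theorem of Alpay, Pinhas and Vinnikov \cite[Theorem 9.3]{APV} for indefinite Hardy spaces on finite bordered Riemann surfaces. It is helpful to begin with the unit disk. By the theorems of Beurling and Lax, a closed shift invariant subspace $\cH$ of the $\C^m$-valued Hardy space $H^2_m$ has the form $TH^2_r$, where $T$ is analytic in the disk and isometric on the circle. When $H^2_m$ carries the form $[f,g]=\int g^*\wt Jf$, with $\wt J$ a signature matrix, one asks instead that
\begin{equation}\label{iso}
T^*\wt JT=J\quad\text{almost everywhere on the boundary}
\end{equation}
for a signature matrix $J$. Ball and Helton \cite{BH} proved that an ortho-complemented $\cH$ is the closure of $TH^\infty_r$ for such a $T$, with entries in $H^2$. They also studied a class of degenerate subspaces, the pseudo-regular ones.
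\smallskip

On a finite bordered Riemann surface $S$, the function $T$ becomes a mapping between flat vector bundles; see \cite{AD,APV1,Ti} for the definite case. Indefinite Hardy spaces on $S$, with one signature matrix for each boundary component, were introduced in \cite{AV}; see also \cite{Zu}. The Beurling theorem of \cite{APV} for these spaces rests on two hypotheses. The first is that $\cH^{[\perp]}$ is non-degenerate with a finite dimensional negative part. As in the proof given there, we take this to mean that $\cH^{[\perp]}$ is a Pontryagin space. The second is that the elements of $\cH^{[\perp]}$ continue analytically to certain points of the double of $S$.
\smallskip

We call $T$ a \emph{generator} of $\cH$ if it is of Smirnov class $N^+$, satisfies \eqref{iso}, and
\[
\cH=H^2_m\cap TN^+_r .
\]
Then $H^2_m\cap TH^\infty_r$ is dense in $\cH$. If $T$ is bounded, then $\cH=TH^2_r$. Our results are as follows.
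\begin{enumerate}
\item \emph{Every} invariant subspace of full rank has a generator of class weak $H^1$, defined on a flat unitary bundle. If the metric is indefinite on at least one boundary component, only the determinant and the signatures of this bundle are restricted. In lower rank we give a necessary and sufficient condition for a generator to exist (Theorem \ref{main}).
\item Whenever the metric is indefinite on some component, there is a non-degenerate invariant subspace of full rank with no generator in $H^1$ (Theorem \ref{sharp}).
\item A generator in $H^2$, defined on a non-degenerate Hardy space, exists exactly when $\cH$ has a reproducing kernel, and it is then essentially unique (Theorem \ref{rk}). This gives the kernel formula of \cite{APV} whenever $\cH^{[\perp]}$ is a Krein space, without analytic continuation.
\end{enumerate}

The first result comes from a factorization theorem (Theorem \ref{fact}). On the disk it says that a bounded and boundedly invertible Hermitian matrix function of constant inertia equals $A^*JA$, with $A^{\pm1}$ in weak $H^1$. Symmetric factorizations are well understood for functions which admit a Wiener--Hopf factorization \cite{LS}; see also \cite{ES}. Bourgain \cite{Bo} and Barclay \cite{Ba} factor measurable functions as $h^*g$, with no symmetry or outerness of the factors. To our knowledge, the factorization theorem and the first result are new already on the disk.

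The proof uses the Douglas--Rudin theorem \cite{DR} to obtain a meromorphic factor. Its poles are then moved to the boundary by means of real Smirnov functions, in the spirit of Aleksandrov's decomposition $L^p=H^p+\overline{H^p}$ for $p<1$ \cite{Al}. We pass to $S$ by a gluing argument of Cartan--Grauert type. The third result combines the wandering subspaces of \cite{BH} with an Ahlfors mapping, as used in \cite{AV}. Vessels are not needed.

\subsection{Structure of the paper}
Five sections follow this introduction. Section 2 collects the definitions and the known theorems that we use. The factorization theorem is proved for the disk in Section 3 and for bordered surfaces in Section 4. Section 5 treats subspaces with a reproducing kernel and contains the comparison with \cite{APV}. The Beurling theorem and its sharpness are proved in Section 6.

\begin{Rk}
The generators of Theorem \ref{main} are in general not unique, and we make no claim about their negative squares. In Theorem \ref{rk} the bundle is flat, but we do not claim that it is unitary.
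\end{Rk}

\subsection{Some notations}
A subscript, as in $H^2_m$, denotes columns of that length. A matrix belongs to a function space if its entries do. We write $L^{1,\infty}$ for weak $L^1$ and put $H^{1,\infty}=N^+\cap L^{1,\infty}$. This space is contained in $H^p$ for every $p<1$. The inertia of a Hermitian matrix consists of the numbers of its positive and negative eigenvalues. Identities between measurable boundary functions hold almost everywhere.

\section{Preliminaries}

\subsection{Finite bordered Riemann surfaces}
Let $S=\D/\Gamma$ be a finite bordered Riemann surface with boundary components $X_\ell$. Let $X$ be its double, of genus $\mathfrak g$, with involution $\tau$. The $X_\ell$ have disjoint collars $\{\rho^3<|\zeta|<\rho^{-3}\}$ in $X$, where $\zeta\circ\tau=1/\bar\zeta$ and $|\zeta|<1$ on $S$. We denote by $S'$ the union of $S$ and the collars, and take $\rho<1$ as close to $1$ as needed. Holomorphic vector bundles on the open surface $S'$ are trivial, and their subbundles are direct summands \cite{Fo}.

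Let $\Delta$ be a square root of the canonical bundle and fix a nowhere vanishing section $\delta$ of $\Delta$ on $S'$. On $\partial S$ put $d\mu=|\delta^2|$ and $\delta^2=\nu\,d\mu$. The function $\nu$ is real analytic and unimodular. Its total winding number is the Euler characteristic $1-\mathfrak g$ of $S$.

The classes $H^p$ and $N^+$ on $S$ consist of the $\Gamma$-invariant elements of the corresponding classes on $\D$. We use the following standard facts; see \cite{He}, and \cite{Ah} for the last one.
\begin{itemize}
\item[(F1)] $N^+\cap L^p=H^p$. Every element of $N^+$ is a quotient of two elements of $H^\infty$, with denominator invertible in $N^+$.
\item[(F2)] For $h\in L^p$, $p\ge1$, the measure $h\,d\mu$ annihilates $H^\infty$ if and only if $h\in\nu H^p$.
\item[(F3)] Say that $h$ is \emph{locally $H^1$} at $x\in\partial S$ if, near $x$, it is the boundary function of an $H^1$ function on a half-neighborhood of $x$ in $S$. If both $h$ and $\bar h$ are locally $H^1$ at $x$, then $h$ continues analytically across $x$.
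\item[(F4)] There is an \emph{Ahlfors mapping}, that is, a finite branched covering $z:S\to\D$ which is holomorphic near $\overline S$, with $|z|=1$ and $dz\neq0$ on $\partial S$.
\end{itemize}

An invertible real analytic matrix function $a$ on $\partial S$ defines a holomorphic bundle $W_a$ on $X$. Its sections are the pairs $(f_+,f_-)$ of vector functions on $\overline S$ and $\tau\overline S$ with $f_-=af_+$ on $\partial S$. By the argument principle, $\deg W_a$ is minus the winding number of $\det a$. In particular $\deg W_\nu=\mathfrak g-1$.

\subsection{Some classical theorems}
\begin{theorem}[Wiener--Masani \cite{WM}]\label{wm}
A positive $n\times n$ function $P\in L^1(\T)$ with $\log\det P\in L^1$ equals $O^*O$ for some $O\in GL_n(N^+(\D))$.
\end{theorem}
We also recall that an element of $GL_n(N^+(\D))$ which is unitary on $\T$ is constant.

\begin{theorem}[Douglas--Rudin \cite{DR}]\label{dr}
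The quotients $h/\theta$, with $h\in H^\infty(\D)$ and $\theta$ inner, are norm dense in $L^\infty(\T)$.
\end{theorem}

\begin{theorem}[Behnke--Stein, Grauert; see \cite{Fo}]\label{oka}
Let $Z\subset S'$ be a finite union of disjoint closed annuli such that $S'\setminus Z$ has no relatively compact component. Every holomorphic mapping of a neighborhood of $Z$ into $\C$, or into $SL_n(\C)$, is a uniform limit on $Z$ of holomorphic mappings of $S'$ into the same target.
\end{theorem}
There is no topological obstruction here, since $SL_n(\C)$ is simply connected.

\begin{theorem}[Weil; see \cite{At}]\label{weil}
A holomorphic vector bundle on $X$ has a holomorphic connection if all its direct summands have degree zero.
\end{theorem}

An \emph{invariant subspace} is a nonzero closed subspace of $H^2_m$ which is invariant under multiplication by $H^\infty$.

\begin{theorem}[{Abrahamse--Douglas \cite{AD}; see \cite[Section 3]{Ti} for surfaces}]\label{ad}
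Every invariant subspace has the form $\cH=\Phi H^2_r$, where $\Phi\in H^\infty$ is an $m\times r$ matrix and $\Phi^*\Phi\geq cI$ on $\partial S$ for some $c>0$.
\end{theorem}
Here $\Phi$ is the inner bundle mapping of \cite{AD} composed with a holomorphic frame. We call $r$ the \emph{rank} of $\cH$, and \emph{full rank} means $r=m$.

\subsection{Indefinite Hardy spaces}
\begin{definition}
A \emph{Hermitian flat bundle} $(\chi,J)$ of rank $r$ consists of a representation $\chi:\Gamma\to GL_r(\C)$ and a locally constant, invertible Hermitian function $J$ on the preimage of $\partial S$ in the universal covering, such that $\chi(\gamma)^*(J\circ\gamma)\chi(\gamma)=J$. It is \emph{unitary} if $\chi$ is unitary and the values of $J$ are signature matrices. The space $H^2(\chi,J)$ is the Hardy space of sections of $V_\chi\otimes\Delta$, where $V_\chi$ is the flat bundle of $\chi$, with the form $\int_{\partial S}g^*Jf$.
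\end{definition}

A frame of $V_\chi$ is an invertible holomorphic matrix function $U$ on the universal covering of $S'$ with $U\circ\gamma=\chi(\gamma)U$. We write sections as $Uf\delta$, and bundle mappings as matrices with respect to frames. Then $H^2(\chi,J)$ is $H^2_r$ with the form
\[
[f,g]_M=\int_{\partial S}g^*Mf\,d\mu,\qquad M=U^*JU,
\]
and $M$ is real analytic and invertible.

By (F2) and (F3), the vectors orthogonal to the whole space are exactly the components $f_+$ of the global sections of $W_{\nu M}$. The Gram operator of the form is a selfadjoint Toeplitz operator with continuous invertible symbol, and so it is Fredholm. Thus, as in \cite{AV}, a non-degenerate $H^2(\chi,J)$ is a Krein space. It then has a reproducing kernel $K_\chi$, defined by $[f,K_\chi(\cdot,q)c]_M=c^*f(q)$. Applying (F2) to $(z-z(q))K_\chi(\cdot,q)^*M$ and using (F3), we see that $K_\chi(\cdot,q)$ is analytic on $\overline S$.

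From now on $\cH=\Phi H^2_r$ is an invariant subspace of a space $H^2(\wt\chi,\wt J)$ of rank $m$, whose form has the matrix $\wt M$. The \emph{Gram function} of $\cH$ is $G=\Phi^*\wt M\Phi$.

\begin{definition}
A \emph{generator} of $\cH$ on $(\chi,J)$ is a bundle mapping $T:V_\chi\to V_{\wt\chi}$ of class $N^+$ such that $T^*\wt MT=M$ on $\partial S$ and $\cH=H^2_m\cap TN^+$.
\end{definition}

\begin{lem}\label{gen}
The generators of $\cH$ on $(\chi,J)$ are the mappings $T=\Phi A$ with $A\in GL_r(N^+)$ and $A^*GA=M$. For such a $T$, the space $H^2_m\cap TH^\infty_r$ is dense in $\cH$. If $T\in H^p$, then $A^{\pm1}\in H^p$.
\end{lem}
\begin{proof}
The $N^+$-module generated by $\cH$ is $N^+\cH=\Phi N^+_r$. Since $\Phi$ is bounded below, (F1) gives
\begin{equation}\label{sat}
\cH=H^2_m\cap N^+\cH .
\end{equation}
By (F1) and \eqref{sat}, the condition $\cH=H^2_m\cap TN^+$ is equivalent to $TN^+=\Phi N^+_r$. As $T$ and $\Phi$ are injective on $\partial S$, this means that $T=\Phi A$ with $A\in GL_r(N^+)$.

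The closure of $H^2_m\cap TH^\infty_r$ is an invariant subspace which generates the same module as $\cH$. It therefore equals $\cH$, by \eqref{sat}. The last assertion follows from (F1) and $A^{-1}=M^{-1}A^*G$.
\end{proof}

\section{Factorization over the unit disk}

In this section $S=\D$ and $J$ is an indefinite $n\times n$ signature matrix. Up to Corollary \ref{szego}, $G$ is a bounded Hermitian function on $\T$ with the same inertia and determinant as $J$. We denote by $\mathcal N$ the field of meromorphic functions of bounded type.

\subsection{A meromorphic factor}
\begin{lem}\label{mero}
For every $q\in[2,\infty)$ there is $C\in SL_n(\mathcal N)\cap L^q$ with $G=C^*JC$.
\end{lem}
\begin{proof}
Measurable diagonalization gives a bounded $SL_n$-valued function $\Psi_0$ with $\Psi_0^*G\Psi_0=J$. Approximate its entries by Theorem \ref{dr} and divide the first column by the determinant. We obtain a bounded $\Psi\in SL_n(\mathcal N)$ for which $G_1=\Psi^*G\Psi$ is as close to $J$ in $L^\infty$ as we wish.

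The Toeplitz operator of $G_1$ is then invertible on $H^q_n$, by the Neumann series. So there is a matrix $Y\in H^q$, close to $I$ in $H^q$, with $G_1Y\in J+\overline{\zeta H^q}$. The function $Y^*G_1Y$ is Hermitian and lies in $\overline{H^1}$. Hence it equals the constant $Y(0)^*J$, which is close to $J$. It follows that $Y^{-1}$ is a constant matrix times $Y^*G_1$, and so $Y^{-1}\in H^q$.

After multiplying $Y$ on the right by a constant, we have $Y^*G_1Y=J$. Then $\det Y$ is unimodular and invertible in $N^+$. It is therefore constant, and we may take it to be $1$. Put $C=Y^{-1}\Psi^{-1}$.
\end{proof}

Let $\mathcal E$ be the set of matrices $E=vv^*J$, where $v\in\C^n\setminus\{0\}$ and $v^*Jv=0$. They satisfy $E^2=0$ and
\begin{equation}\label{trans}
(I+fE)^*J(I+fE)=J+2(\re f)JE,\qquad f\in\C .
\end{equation}
The point of \eqref{trans} is that only $\re f$ appears on the right.

The set $\mathcal E$ spans $\mathfrak{sl}_n(\C)$. Indeed, a Hermitian form which vanishes on the neutral cone of $J$ is a multiple of $J$, so only the scalar matrices annihilate $\mathcal E$ in the trace pairing. Consequently the groups $I+\C E$, $E\in\mathcal E$, generate $SL_n(\C)$.

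\begin{lem}\label{prod}
There are constants $d,s,c\geq1$, depending only on $J$, such that every $C\in SL_n(\mathcal N)$ can be written as
\[
C=(I+f_dE_d)\cdots(I+f_1E_1),
\]
with $E_j\in\mathcal E$, $f_j\in\mathcal N$ and $|f_j|\le c\|C\|^s$ on $\T$.
\end{lem}
\begin{proof}
Let $c_1,\dots,c_n$ be the entries of the first column. Choose unimodular functions $u_2^0,\dots,u_n^0$ so that $c_1$ and the $u^0_ic_i$ have a common argument. By Theorem \ref{dr} there are $u_i\in\mathcal N$ with $|u_i-u_i^0|\le1/2$. Then
\[
\Big|c_1+\sum_{i\ge2}u_ic_i\Big|\ge\frac12\sum_i|c_i|\ge\frac12\|C\|^{1-n}.
\]
Elementary row operations put this function in position $(1,1)$. Two further ones make first the $(2,1)$ entry and then the $(1,1)$ entry equal to $1$. Now clear the first column and row, and continue by induction on $n$. This writes $C$ as a product of a fixed number of elementary matrices $I+fe_{ab}$, $a\neq b$. Here $f\in\mathcal N$ is bounded by a constant times a fixed power of $\|C\|$.

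Each matrix unit $e_{ab}$ is conjugate to an element of $\mathcal E$ by a fixed matrix of $SL_n(\C)$. That matrix and its inverse are finite products of elements of the groups $I+\C E$. Substitution completes the proof.
\end{proof}

\subsection{Moving the poles to the boundary}
Let $P_+$ be the Riesz projection, and let $\mathcal Sf=2P_+f-\hat f(0)$ be the Schwarz integral. It maps $L^q$ boundedly into $H^q$ for $1<q<\infty$, and $\re\mathcal Sf=f$ for real $f$.

\begin{lem}\label{real}
Let $t\in L^q$ be real, $1<q<\infty$, let $\theta$ be a nonconstant inner function and let $\omega\in\T$. Then
\[
g=\theta\,\frac{\omega\mathcal S(t\theta)+\mathcal S(t\bar\theta)}{1+\omega\theta^2}
\]
belongs to $\theta N^+$, and $\re g=t$ on $\T$.
\end{lem}
\begin{proof}
The denominator is outer, so $g\in\theta N^+$. Write $\omega=\lambda^2$. The function $u=\lambda\theta+\overline{\lambda\theta}$ is real and nonzero almost everywhere, and $g=\mathcal S(tu)/u$.
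\end{proof}

\begin{lem}\label{weak}
Let $F\in L^2(\T)$ and let $\vartheta:\T\to\T$ be measurable. Then $F/(1+\omega\vartheta)\in L^{1,\infty}$ for almost every $\omega\in\T$.
\end{lem}
\begin{proof}
Let $\sigma$ be the image under $\vartheta$ of the measure $(1+|F|^2)|d\zeta|$. By the maximal theorem, for almost every $\omega$ there is a constant $c$ with $\sigma\{w:|1+\omega w|\le x\}\le cx$ for all $x>0$. For $\lambda>0$, the set $\{|F|>\lambda|1+\omega\vartheta|\}$ has measure at most
\[
\int\min\Big(1,\frac1{\lambda^2|1+\omega w|^2}\Big)d\sigma(w)
\le\int_{1/\lambda}^\infty\frac{2cx}{\lambda^2x^3}\,dx=\frac{2c}\lambda .\qedhere
\]
\end{proof}

The functions $\psi_j$ and the approximation property in the next theorem will be needed on Riemann surfaces.

\begin{theorem}\label{disk}
Let $l\ge0$ be an integer, and let $\rho<1$ and $\varepsilon>0$. There are $B\in SL_n(N^+)$ and functions $\psi_1,\dots,\psi_l\in N^+$, purely imaginary on $\T$, such that:
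\begin{enumerate}
\item $G=B^*JB$ on $\T$.
\item $\|B^{\pm1}-I\|<\varepsilon$ and $|\psi_j-1|<\varepsilon$ for $|\zeta|\le\rho$.
\item $\|B^{\pm1}\|\prod_j(1+|\psi_j|)\in L^{1,\infty}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof has three steps.
\setcounter{Step}{0}
\begin{Step}Construction of $B$.\end{Step}
Take $C$ from Lemma \ref{mero} with $q=2ds(2d+1)$, and factor it by Lemma \ref{prod}. Put
\[
C_0=I,\qquad C_j=(I+f_jE_j)C_{j-1},\qquad N_j=C_{j-1}^{-1}E_jC_{j-1}.
\]
The $N_j$ are of bounded type, so there is an inner function $\theta_0$ with $\theta_0N_j\in N^+$ for all $j$. For $k\geq1$ and $\omega\in\T$, to be chosen below, let
\[
\theta=\zeta^k\theta_0,\qquad \omega_j=\omega e^{2\pi ij/(d+l)}\quad(1\le j\le d+l).
\]
For $j\le d$, let $g_j$ be the function of Lemma \ref{real} for $\re f_j$, $\theta$ and $\omega_j$. Put
\[
B_j=I+g_jN_j=C_{j-1}^{-1}(I+g_jE_j)C_{j-1}.
\]
Then $\det B_j=1$ and $B_j^{\pm1}=I\pm g_jN_j\in I+\zeta^kN^+$. Since $\re g_j=\re f_j$, identity \eqref{trans} gives
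\[
B_j^*\,(C_{j-1}^*JC_{j-1})\,B_j=C_j^*JC_j .
\]
Hence $B=B_1\cdots B_d$ satisfies (1). We define
\[
\psi_j=\frac{1-\omega_{d+j}\theta^2}{1+\omega_{d+j}\theta^2}.
\]

\begin{Step}Choice of $k$.\end{Step}
Let $F_j=|\mathcal S(\theta\re f_j)|+|\mathcal S(\bar\theta\re f_j)|$ and $F=\prod_{j\le d}(2+F_j\|N_j\|)$. These functions do not depend on $\omega$, and on $\T$ we have
\begin{equation}\label{maj}
\|B^{\pm1}\|\le F\prod_{j\le d}|1+\omega_j\theta^2|^{-1}.
\end{equation}
The $F_j$ are bounded in $L^{q/s}$ uniformly in $k$, and $\|N_j\|$ is at most a constant times $\|C\|^{2ds}$. By H\"older's inequality and the choice of $q$, the function $F$ is bounded in $L^2$ uniformly in $k$.

Since $\theta(0)=0$, the mapping $\theta^2$ preserves Lebesgue measure on $\T$. So \eqref{maj} and H\"older's inequality bound $B^{\pm1}$ in $H^p$, for $p=1/(2d+2)$, uniformly in $k$ and $\omega$. The same then holds for $\zeta^{-k}(B^{\pm1}-I)$. Thus $B^{\pm1}-I=O(\rho^k)$ for $|\zeta|\le\rho$, and clearly $\psi_j-1=O(\rho^k)$ there. Fix $k$ so large that (2) holds for every $\omega$.

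\begin{Step}Choice of $\omega$.\end{Step}
We have $1+|\psi_j|\le4/|1+\omega_{d+j}\theta^2|$, and the $\omega_j$ are distinct. By \eqref{maj} and partial fractions, the function in (3) is at most a constant times $\sum_{j\le d+l}F/|1+\omega_j\theta^2|$. By Lemma \ref{weak}, it lies in $L^{1,\infty}$ for almost every $\omega$.
\end{proof}

\begin{Cy}\label{szego}
A Hermitian function $G\in L^1(\T)$ equals $A^*JA$ for some $A\in GL_n(N^+)$ if and only if $\log|\det G|\in L^1$ and $G$ has the inertia of $J$. If moreover $G^{\pm1}$ are bounded, one can take $A^{\pm1}\in H^{1,\infty}$.
\end{Cy}
\begin{proof}
The conditions are clearly necessary. Conversely, write $|G|=O^*O$ by Theorem \ref{wm}. Since $|G|^{1/2}O^{-1}$ is unitary, the values of $O^{-*}GO^{-1}$ are signature matrices. Apply Theorem \ref{disk} to this function and put $A=BO$.
\end{proof}

\section{Factorization over finite bordered Riemann surfaces}

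We now glue the factors obtained on the separate boundary components. The inertia may vary from one component to another, and some components may be definite.

\begin{theorem}\label{fact}
Let $M$ be an invertible real analytic Hermitian $n\times n$ function on $\partial S$ which is indefinite on at least one component. Let $G$ be a bounded Hermitian function with the same inertia and determinant as $M$. Then $A^*GA=M$ for some $A\in SL_n(N^+)$ with $A^{\pm1}\in H^{1,\infty}$.
\end{theorem}
\begin{proof}
Dividing $G$ and $M$ by $|\det M|^{1/n}$, we may assume that $|\det M|=1$. The positive and negative spectral subspaces of $M$ form real analytic complex bundles over the circle $X_\ell$, and so they have real analytic frames. Orthonormalizing these gives $M=R^*J_\ell R$ on $X_\ell$, with $R$ real analytic and $J_\ell$ a diagonal signature matrix. Dividing the first row of $R$ by the unimodular function $\det R$, we get $\det R=1$. We take the collars so thin that $R$ is holomorphic on them.

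Let $S_0$ be $S$ with the sets $\{\rho<|\zeta|<1\}$ removed, and let $S_1$ be the union of the annuli $\{\rho^2\le|\zeta|\le1\}$. Split $Z=S_0\cap S_1$ into $Z_{\rm def}$ and $Z_{\rm ind}$, according to whether $J_\ell$ is definite or indefinite. Since $Z_{\rm ind}\neq\emptyset$, Theorem \ref{oka} applies to $Z_{\rm def}$.

For any of these compact sets $Q$, let $\mathcal A(Q)$ be the Banach space of traceless matrix functions which are continuous on $Q$ and holomorphic in its interior. Put
\[
\mathfrak a=\mathcal A(S_0),\qquad
\mathfrak b=\{b\in\mathcal A(S_1):\ b^*M+Mb=0\text{ on }\partial S\}.
\]

\setcounter{Step}{0}
\begin{Step}The real subspace $\mathfrak a|_Z+\mathfrak b|_Z$ of $\mathcal A(Z)$ is closed and has finite codimension.\end{Step}
The bundle $\operatorname{End}_0W_M$ of traceless endomorphisms has the antilinear involution
\[
(b_+,b_-)^\sharp=\big(-(b_-\circ\tau)^*,\,-(b_+\circ\tau)^*\big).
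\]
Its invariant sections satisfy $b_+^*M+Mb_+=0$ on $\partial S$. Cover $X$ by the interiors of $S_0$, $\tau S_0$ and $S_1\cup\tau S_1$. Each $c\in\mathcal A(Z)$, together with $c^\sharp$ on $\tau Z$, is a \v Cech cocycle for this cover.

Suppose that the class of this cocycle in $H^1(X,\operatorname{End}_0W_M)$ vanishes. Then the cocycle splits. Averaging the splitting with its image under $\sharp$, we get $c=a+b$ in the interior of $Z$, with $b^\sharp=b$. This identity shows that $a$ and $b$ are continuous up to $\partial Z$. So $a\in\mathfrak a$ and $b\in\mathfrak b$.

The cohomology group is finite dimensional, so the codimension is finite. A subspace of finite codimension which is the range of a bounded operator between Banach spaces is closed.

\begin{Step}A nonlinear splitting on $Z$.\end{Step}
Let $\mathcal Y$ be the set of functions which equal $hR^{-1}ER$ on one indefinite collar and vanish on the other collars. Here $h$ is a Laurent polynomial in $\zeta$ which is real on $|\zeta|=1$, and $E$ belongs to the set $\mathcal E$ associated with $J_\ell$.

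We have $i\mathcal Y\subset\mathfrak b$, and the complex span of $\mathcal Y$ is dense in $\mathcal A(Z_{\rm ind})$. By Theorem \ref{oka}, the restrictions of $\mathfrak a$ are dense in $\mathcal A(Z_{\rm def})$. Thus $\mathfrak a+\mathfrak b+\operatorname{span}_{\mathbb R}\mathcal Y$ is dense in $\mathcal A(Z)$. By Step 1 there are $Y_1,\dots,Y_l\in\mathcal Y$ with
\begin{equation}\label{onto}
\mathfrak a+\mathfrak b+\mathbb RY_1+\dots+\mathbb RY_l=\mathcal A(Z).
\end{equation}

Let $\psi=(\psi_1,\dots,\psi_l)$ be scalar functions which are continuous on $Z$ and holomorphic inside, and let $t\in\mathbb R^l$. Put $V=\prod_j(I+t_j\psi_jY_j)$. The mapping
\[
(a,b,t,\psi)\longmapsto\big(\log(e^ae^{-b}V^{-1}),\ \psi\big),
\qquad a\in\mathfrak a,\ b\in\mathfrak b,
\]
is smooth near the point $a=b=0$, $t=0$, $\psi_j=1$. Its derivative there is surjective, by \eqref{onto}. By Graves' theorem \cite{Gr}, its range contains a neighborhood of the image of that point.

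So there is $\varepsilon>0$ with the following property. If $P$ is holomorphic near $Z$ with values in $SL_n(\C)$, and if $\|P-I\|<\varepsilon$ and $|\psi_j-1|<\varepsilon$ on $Z$, then
\begin{equation}\label{glue}
PVe^b=e^a\quad\text{on }Z
\end{equation}
for some $a\in\mathfrak a$, $b\in\mathfrak b$ and $t\in\mathbb R^l$.

\begin{Step}Construction of local solutions and of $A$.\end{Step}
We regard $X_\ell$ as the boundary of the disk $|\zeta|<1$. If $J_\ell$ is definite, Theorem \ref{wm} gives $G=O^*J_\ell O$ with $O^{\pm1}$ bounded and $\det O=1$. Put $A_\ell=O^{-1}R$, and $\psi_j=1$ on this collar. By Theorem \ref{oka} there is a holomorphic $\alpha:S'\to SL_n(\C)$ with $\|\alpha^{-1}A_\ell-I\|<\varepsilon$ on $Z_{\rm def}$. If $Z_{\rm def}$ is empty, take $\alpha=I$.

If $J_\ell$ is indefinite, Theorem \ref{disk} gives
\[
R^{-*}\alpha^*G\alpha R^{-1}=B^*J_\ell B,
\]
together with functions $\psi_1,\dots,\psi_l$ on this collar. Put $A_\ell=\alpha R^{-1}B^{-1}R$. By part (2) of that theorem we can arrange that $\|\alpha^{-1}A_\ell-I\|<\varepsilon$ and $|\psi_j-1|<\varepsilon$ on $Z_{\rm ind}$.

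In both cases $A_\ell^*GA_\ell=M$ on $X_\ell$. Solve \eqref{glue} with $P=\alpha^{-1}A_\ell$ on the $\ell$-th annulus, and define
\[
A=\alpha e^a\ \text{ on }S_0,\qquad A=A_\ell Ve^b\ \text{ on }S_1\cap S .
\]
The two definitions agree on $Z$, so $A$ is holomorphic on $S$, with determinant $1$. On $\partial S$ the function $e^b$ is $M$-unitary. So is $V$, by \eqref{trans}, because the $\psi_j$ are purely imaginary on the indefinite components. Hence $A^*GA=M$.

On the collars, $A^{\pm1}$ is a product of bounded functions and functions of class $H^{1/2}$. So $A^{\pm1}\in H^p\subset N^+$ for small $p$. Part (3) of Theorem \ref{disk} shows that $A^{\pm1}\in L^{1,\infty}$.
\end{proof}

\section{Invariant subspaces with a reproducing kernel}

\subsection{The characterization theorem}
We say that $\cH$ \emph{has a reproducing kernel} if each functional $f\mapsto c^*f(q)$ on $\cH$, where $q\in S$ and $c\in\C^m$, has the form $[f,k]_{\wt M}$ with $k\in\cH$.

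\begin{theorem}\label{rk}
For an invariant subspace $\cH$ of $H^2(\wt\chi,\wt J)$ the following are equivalent:
\begin{enumerate}
\item $\cH$ has a reproducing kernel.
\item $\cH$ has a generator $T\in H^2$ on a Hermitian flat bundle $(\chi,J)$ for which $H^2(\chi,J)$ is non-degenerate.
\end{enumerate}
In this case $\cH$ is the closure of $TH^\infty_r$, and its kernel is $T(p)K_\chi(p,q)T(q)^*$. Any two generators in $H^2$ differ by a right factor which is holomorphic and invertible near $\overline S$.
\end{theorem}
\begin{proof}
Assume (2). By Lemma \ref{gen}, $TH^\infty_r$ is dense in $\cH$. The function $k=TK_\chi(\cdot,q)T(q)^*c$ belongs to $TH_r^\infty$, and $[Tg,k]_{\wt M}=c^*T(q)g(q)$ for bounded $g$. This proves (1) and the formula for the kernel.

Let $\Phi A_1$ and $\Phi A_2$ be generators in $H^2$, with matrices $M_1$ and $M_2$, and put $Q=A_2^{-1}A_1$. Then $Q^{\pm1}\in H^1$ by Lemma \ref{gen}, and $Q^*=M_1Q^{-1}M_2^{-1}$ on $\partial S$. By (F3), $Q^{\pm1}$ continue analytically across $\partial S$.

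Now assume (1), and identify $\cH$ with $H^2_r$ equipped with $[\cdot,\cdot]_G$. This form is non-degenerate, since a vector orthogonal to all kernel functions vanishes.

\setcounter{Step}{0}
\begin{Step}Construction of a wandering subspace.\end{Step}
Let $z$ be an Ahlfors mapping, of degree $d$. After composing it with an automorphism of $\D$, we may assume that its zeros $q_1,\dots,q_d$ are simple and that each $\Phi(q_j)$ is injective. By (1) there are $r\times r$ matrices $k_j\in H^2$ with
\[
\int k_j^*Gg\,d\mu=g(q_j),\qquad g\in H^2_r .
\]
The columns of $L=(k_1,\dots,k_d)$ span a space $\mathcal L$ of dimension $rd$, orthogonal to $zH^2_r$.

Let $|\lambda|<1$. If $(z-\lambda)g\in\mathcal L$, then for all $h\in H^2_r$
\[
0=[(z-\lambda)g,zh]_G=[g,(1-\bar\lambda z)h]_G,
\]
and so $g=0$. Since $(z-\lambda)H^2_r$ has codimension $rd$, we get $H^2_r=\mathcal L\oplus(z-\lambda)H^2_r$. Taking $\lambda=z(p)$ shows that $L(p)$ has rank $r$ at every $p\in S$. Taking $\lambda=0$ shows that $\int L^*GL\,d\mu$ is invertible.

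\begin{Step}There is $A$ with $A^{\pm1}\in H^2$ such that $M=A^*GA$ is real analytic and invertible.\end{Step}
By (F2), $L^*G=\bar z\nu\eta$ with $\eta\in H^2$. The Hermitian function $D=L^*GL=\bar z\nu\eta L$ is therefore real analytic, by (F3). We have $\int z^jD\,d\mu=0$ for all $j\ne0$. So the image of $D\,d\mu$ under $z$ has constant density:
\[
2\pi\sum_{z(x)=\lambda}\frac{d\mu}{|dz|}(x)\,D(x)=\int D\,d\mu,\qquad\lambda\in\T .
\]
The right side has rank $rd$, and each of the $d$ terms on the left has rank at most $r$. Hence $D$ has rank exactly $r$ at every point of $\partial S$.

It follows that $\eta L$ continues analytically across $\partial S$ with constant rank $r$ there. Near $\partial S$ its kernel equals $\ker L$. Thus $\ker L$ extends to a holomorphic subbundle of $S'\times\C^{rd}$. Choose holomorphic matrices $\Pi$ and $\Sigma$ on $S'$ such that $\ker\Pi$ is this subbundle and $\Pi\Sigma=I_r$.

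Put $A=L\Sigma$. Then $L=A\Pi$, so $A$ is invertible at each point of $S$. The function $M=\Sigma^*D\Sigma$ is real analytic, and it is invertible because $D=\Pi^*M\Pi$. On $\partial S$ we have $A^{-1}=(M^{-1}\Sigma^*\bar z\nu)\eta$. The factor in parentheses continues analytically to the collars, and the identity persists there by the uniqueness theorem. So $A^{-1}\in H^2$.

\begin{Step}The form $[\cdot,\cdot]_M$ is non-degenerate.\end{Step}
Suppose that $[g,h]_M=0$ for all $h\in H^2_r$. Then $g$ comes from a section of $W_{\nu M}$, and so it is bounded. Thus $Ag\in H^2_r$ is $G$-orthogonal to $AH^\infty_r$, which is dense in $H^2_r$ by \eqref{sat}. Hence $g=0$.

\begin{Step}$M$ is the matrix of a Hermitian flat bundle.\end{Step}
By Step 3, $W_M\otimes W_\nu$ has no nonzero section. Since $\deg W_\nu=\mathfrak g-1$, the Riemann--Roch theorem shows that every direct summand of $W_M$ has degree at most zero. But $\deg W_M=0$, because $\det M$ is real. So all direct summands have degree zero.

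By Theorem \ref{weil} there are holomorphic matrix differentials $\beta_+$ near $\overline S$ and $\beta_-$ near $\tau\overline S$ with $dM=M\beta_+-\beta_-M$. Let $\beta$ be the holomorphic differential near $\overline S$ which equals $(\beta_+-\beta_-^*)/2$ along $\partial S$. Averaging the last identity with its adjoint gives
\[
dM=M\beta+\beta^*M\quad\text{along }\partial S .
\]
Let $U$ be an invertible solution of $dU=U\beta$ on the universal covering. Then $U\circ\gamma=\chi(\gamma)U$ for a representation $\chi$, and $J=U^{-*}MU^{-1}$ is locally constant. By Lemma \ref{gen}, $T=\Phi A$ satisfies (2).
\end{proof}

\begin{Cy}\label{krein}
Let $H^2(\wt\chi,\wt J)$ be non-degenerate, and let $\cH$ be an invariant subspace such that $\cH^{[\perp]}$ is a Krein space. Then Theorem \ref{rk} applies, and the reproducing kernel of $\cH^{[\perp]}$ is
\begin{equation}\label{ker}
K_{\wt\chi}(p,q)-T(p)K_\chi(p,q)T(q)^* .
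\end{equation}
It has $\kappa$ negative squares on $S$ if and only if $\cH^{[\perp]}$ is a Pontryagin space of negative index $\kappa$.
\end{Cy}
\begin{proof}
The whole space is the orthogonal direct sum of $\cH$ and $\cH^{[\perp]}$. Projecting $K_{\wt\chi}$ onto the two summands gives their kernels. The kernel functions of $\cH^{[\perp]}$ span a dense subspace of it, and the last assertion follows.
\end{proof}

\subsection{Pairs of multiplication operators}
In \cite{APV} invariance is imposed only under the multiplication operators attached to two real meromorphic functions $y_1,y_2$ of dividing type. These generate the function field of $X$, and we take their imaginary parts to be positive on $S$. The next result reduces that setting to ours. The first part is close to results in \cite{AKM,Ti}.

\begin{prop}\label{two}
Let $\cH_0\neq\{0\}$ be a closed subspace invariant under multiplication by $1/(y_1+i)$ and $1/(y_2+i)$. Let $\cH$ be the smallest invariant subspace containing it.
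\begin{enumerate}
\item $\cH_0$ has finite codimension in $\cH$.
\item Let $H^2(\wt\chi,\wt J)$ be non-degenerate. Suppose that the elements of $\cH_0^{[\perp]}$ continue analytically, as sections of $W_{\nu\wt M}$, to a connected open set $\Omega\supsetneq S$. Suppose also that $\Omega$ contains the preimages of the singular points of the curve $(y_1,y_2)(X)$. Then $\cH_0=\cH$, and $\cH$ has full rank.
\end{enumerate}
\end{prop}
\begin{proof}
Put $z_j=(y_j-i)/(y_j+i)$, and let $d$ be the degree of $z_1$. For $h\in H^\infty$, Lagrange interpolation on the fibers of $z_1$ gives
\[
\mathfrak d(z_1)h=\sum_{j<d}a_j(z_1)z_2^j,\qquad a_j\in H^\infty(\D).
\]
Here $\mathfrak d$ is the discriminant of $z_2$ over $z_1$, a nonzero rational function which is bounded on $\D$. The multipliers which preserve $\cH_0$ form a weak-$*$ closed algebra. So this algebra contains $b(z_1)H^\infty$, where the finite Blaschke product $b$ is the inner factor of $\mathfrak d$. Hence $b(z_1)\cH\subset\cH_0$, which proves (1).

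For (2), let $f\in\cH_0$ and $h\in\cH_0^{[\perp]}$. The measure $h^*\wt Mf\,d\mu$ annihilates $b(z_1)H^\infty$. By (F2) it is the boundary value of a differential with finitely many poles in $S$. It also annihilates all polynomials in $z_1,z_2$. At a point lying over a smooth point of the curve, such polynomials realize any finite jet while vanishing to high order at the other poles. By the residue theorem there is no pole at such a point.

On the other hand, by reflection, $h^*\wt M\,d\mu$ continues analytically from $\Omega\cap\partial S$ to $\tau\Omega\cap S$. Each component of this set borders on $\Omega\cap\partial S$, since $\Omega$ is connected. By the uniqueness theorem the differential has no pole in $\tau\Omega$, which contains the preimages of the singular points. So it is holomorphic, and $[af,h]_{\wt M}=0$ for all $a\in H^\infty$. Therefore $af\in\cH_0^{[\perp][\perp]}=\cH_0$.

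Finally, suppose that $r<m$, and choose an arc $I\subset\Omega\cap\partial S$. There is a bounded vector function $u\ne0$, supported on one half of $I$, with $u^*\wt M\Phi=0$. Let $h\in H^2_m$ represent the functional $[\cdot,u]_{\wt M}$. Then $h\in\cH^{[\perp]}$, so $h$ is real analytic on $I$. Also $(u-h)^*\wt M\in\nu H^2$. Thus $u^*\wt M$ is locally $H^1$ along $I$ and vanishes on half of $I$. This forces $u=0$, a contradiction.
\end{proof}

So the subspaces of \cite[Theorem 9.3]{APV} are of full rank and fall under Corollary \ref{krein}. The conclusion is written there as $\cH=TH^2$, with $T$ as in \eqref{ker}. The following example shows that it has to be understood with a closure, as in Theorem \ref{rk}.

\begin{Ex}
Let $S=\D$ and $\wt J=\operatorname{diag}(1,-1)$. Let $0<x_j<1$ satisfy $1-x_{j+1}\le(1-x_j)/2$. Put $b_j=(x_j-\zeta)/(1-x_j\zeta)$, $b=\prod b_j$ and $w_j=(-1)^j\varepsilon$. For a small absolute constant $\varepsilon>0$, Carleson's interpolation theorem gives $w\in H^\infty$ with $\|w\|_\infty\le1/2$ and $w(x_j)=w_j$. For $\Phi=\left(\begin{smallmatrix}b&w\\0&1\end{smallmatrix}\right)$ we have
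\[
\cH^{[\perp]}=\{(h,P_+\bar wh):h\in H^2\ominus bH^2\}.
\]
This is a Hilbert space whose elements continue analytically across $\T\setminus\{1\}$. Moreover $\cH=\{f:\Pi_jf(x_j)=0\text{ for all }j\}$, where $\Pi_j$ is the $\wt J$-orthogonal projection whose kernel is spanned by $(w_j,1)$.

Define $T_0=I$ and $T_j=T_{j-1}(I+(b_j-1)P_j)$. Here $P_j$ is the $\wt J$-orthogonal projection with kernel $T_{j-1}(x_j)^{-1}\ker\Pi_j$; it exists for $x_j$ close to $1$. The $T_j$ are $\wt J$-unitary on $\T$. As $x_j\to1$,
\[
T_j\to T_{j-1}\text{ in }H^2,\qquad T_j(1)\to(I-2\Pi_j)T_{j-1}(1).
\]
The matrix $(I-2\Pi_2)(I-2\Pi_1)$ has an eigenvalue larger than $1$. So, choosing the $x_j$ successively close enough to $1$, we obtain $\|T_j(1)\|\to\infty$ and $T_j\to T$ in $H^2$, with $\|T\|_\infty\ge\|T_j(1)\|-1$ for all $j$.

The columns of $T$ lie in $\cH$ and $\det T=b$, so $T$ is a generator by Lemma \ref{gen}. It is unbounded. By the uniqueness in Theorem \ref{rk}, no generator maps $H^2_2$ into $H^2_2$.
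\end{Ex}

\section{Beurling theorem for arbitrary invariant subspaces}

We can now prove the main result. Neither $\cH$ nor the ambient space is assumed to be non-degenerate.

\begin{theorem}\label{main}
Let $\cH$ be an invariant subspace of $H^2(\wt\chi,\wt J)$, of rank $r$ and with Gram function $G$.
\begin{enumerate}
\item $\cH$ has a generator if and only if $\log|\det G|\in L^1$ and the inertia of $G$ is constant on each boundary component. It then has a generator on a unitary Hermitian flat bundle.
\item Under these conditions there is a representation $\chi_0:\Gamma\to U(r)$ with the following property. Let $(\chi,J)$ be unitary, with the same inertia as $G$. If $G$ is definite on every component, then $\cH$ has a generator on $(\chi,J)$ exactly when $\chi$ is unitarily equivalent to $\chi_0$. Otherwise it has one exactly when $\det\chi=\det\chi_0$.
\item If $\cH$ has full rank, the conditions in \textup{(1)} always hold, and the generators in \textup{(2)} can be chosen in $H^{1,\infty}$.
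\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{gen}, a generator gives $A^*GA=M$ with $\det A$ invertible in $N^+$. So the conditions in (1) are necessary.

Assume that they hold. Lift $G$ to $\T$ and write $|G|=O^*O$ by Theorem \ref{wm}. By uniqueness, $O\circ\gamma=\chi_0(\gamma)O$ for a unitary representation $\chi_0$. The values of $G_0=O^{-*}GO^{-1}$ are signature matrices. Let $U_0$ be a frame of $V_{\chi_0}$. The functions $U_0^{\pm1}$ are bounded on $\D$, so $O^{-1}U_0\in GL_r(N^+)$ on $S$.

If $G$ is definite on every component, then $G_0=\pm I$ over each of them, and $\Phi O^{-1}U_0$ is a generator on $(\chi_0,G_0)$.

Otherwise, let $(\chi,J)$ be unitary, with the inertia of $G$ and with $\det\chi=\det\chi_0$. Such bundles exist: take $\chi=\operatorname{diag}(\det\chi_0,1,\dots,1)$ and $J$ diagonal. For a frame $U$ of $V_\chi$, the function $\det U_0/\det U$ is single-valued. Multiplying one column of $U$ by it, we get $\det U=\det U_0$. Theorem \ref{fact} now applies to $U_0^*G_0U_0$ and $M=U^*JU$. It gives $A_1\in SL_r(N^+)\cap H^{1,\infty}$ with $A_1^*U_0^*G_0U_0A_1=M$. By Lemma \ref{gen},
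\[
T=\Phi\,O^{-1}U_0A_1
\]
is a generator on $(\chi,J)$.

Conversely, let $\Phi A$ be a generator on a unitary $(\chi,J)$ with frame $U$. Then $Q=OAU^{-1}$ belongs to $GL_r(N^+(\D))$, and
\[
Q^*G_0Q=J,\qquad Q\circ\gamma=\chi_0(\gamma)\,Q\,\chi(\gamma)^{-1}.
\]
The function $\det Q$ is unimodular on $\T$, hence constant, and so $\det\chi=\det\chi_0$. In the definite case $Q$ itself is unitary on $\T$, hence constant, and it intertwines $\chi$ and $\chi_0$. This proves (1) and (2).

If $r=m$, then $\Phi^{\pm1}$ are bounded on $\partial S$. So $G$ has the inertia of $\wt J$, and $G^{-1}$ and $O^{-1}$ are bounded. The generators constructed above are therefore in $H^{1,\infty}$.
\end{proof}

When $\wt J$ is definite on every component, these generators are bounded. In every other case the class $H^{1,\infty}$ cannot be improved to $H^1$.

\begin{theorem}\label{sharp}
Suppose that $\wt J$ is indefinite on some boundary component. Then $H^2(\wt\chi,\wt J)$ contains a non-degenerate invariant subspace of full rank which has no generator in $H^1$, on any Hermitian flat bundle.
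\end{theorem}
\begin{proof}
Take a small disk $\Omega\subset X$ which meets this component in an arc $I$ and on which an Ahlfors mapping $z$ is a coordinate. Since neutral vectors span $\C^m$, there is a flat frame $v_1,\dots,v_m$ of $V_{\wt\chi}$ on $\Omega$ whose elements are neutral on $I$. Let $\lambda_i$ be the holomorphic row on $\Omega$ which equals $v_i^*\wt M$ on $I$. Then $\lambda_iv_i=0$.

Choose distinct points $x_1,\dots,x_m\in I$. For large $j$, let $p_{ij}\in\Omega$ satisfy $z(p_{ij})=(1-2^{-j})z(x_i)$. Put
\[
\cH=\{f\in H^2_m:\ (\lambda_if)(p_{ij})=0\text{ for all }i,j\}.
\]
Let $b$ be the Blaschke product with zeros $z(p_{ij})$, composed with $z$. Then $bH^2_m\subset\cH$. So $\cH=\Phi H^2_m$ has full rank, and $b\Phi^{-1}\in H^\infty$.

We first show that $\Phi^{-1}v_i$ is holomorphic and bounded in $S$ near $x_i$. A constant vector multiple of $b/(z-z(p_{ij}))$ gives $f\in\cH$ with $f(p_{ij})=v_i(p_{ij})$. Since $\Phi^{-1}$ has at most a simple pole at $p_{ij}$, the function
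\[
\Phi^{-1}v_i=\Phi^{-1}f+\Phi^{-1}(v_i-f)
\]
is regular there. The points $z(p_{ij})$ form an interpolating sequence. So, near $x_i$, the function $|b|$ is bounded below outside small disjoint disks around the $p_{ij}$. Boundedness now follows from the maximum principle.

Next suppose that $f\in\Phi H^1_m$ and that $f^*\wt M\Phi$ is locally $H^1$ along $I$. We claim that $f=0$. Indeed,
\[
\overline{\lambda_if}=(f^*\wt M\Phi)(\Phi^{-1}v_i)
\]
is locally $H^1$ at $x_i$. By (F3), $\lambda_if$ is analytic at $x_i$. It vanishes at the points $p_{ij}$, which tend to $x_i$, and so it vanishes identically. The $\lambda_i$ form a basis, and the claim follows.

By (F2), the claim applies to every $f\in\cH\cap\cH^{[\perp]}$. So $\cH$ is non-degenerate. If $T=\Phi A$ were a generator in $H^1$, then $T^*\wt M\Phi=MA^{-1}$ with $A^{\pm1}\in H^1$, by Lemma \ref{gen}. The claim would apply to the columns of $T$ and give $T=0$, which is impossible.
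\end{proof}

\end{document}
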